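# A short proof that infinite words over a Noetherian space form a Noetherian space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goubault-Larrecq proved that the finite and infinite words over a Noetherian space form a Noetherian space. We give a direct proof of about a page, by Noetherian induction on the alphabet and the length bound. It uses no minimal bad sequence, sobrification or powerspace, and it proves the topological Higman lemma rather than assuming it. We then recover the description of the irreducible closed sets and their effective representation. The same argument applies to words of any ordinal length.

## 1. Results and previous work

A space is *Noetherian* if it has no infinite strictly descending chain of closed sets. No separation axiom is assumed. A subset is called Noetherian if it is Noetherian as a subspace.

Let $X$ be a space, and let $W=X^{\le\omega}=X^*\cup X^\omega$ be the set of finite and infinite words over $X$. For open sets $U,U_1,\dots,U_n$ of $X$:

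- $\langle U_1,\dots,U_n\rangle$ is the set of words having a subsequence $a_1\cdots a_n$ with $a_i\in U_i$ for all $i$. In particular $\langle\,\rangle=W$.
- $\langle\infty U\rangle$ is the set of words having a letter of $U$ at infinitely many positions.

The *asymptotic subword topology* has as a subbase the sets $\langle U_1,\dots,U_n\rangle$ with $n\ge1$ and the sets $\langle\infty U\rangle$. The definition in [1] also lists the intersections $\langle U_1,\dots,U_n\rangle\cap\langle\infty U\rangle$, which gives the same topology. The main theorem of [1] is the following.

**Theorem 1.** *For every space $X$, the following are equivalent: $X$ is Noetherian; $X^{\le\omega}$ is Noetherian; $X^\omega$ is Noetherian.*

### Known proofs

I know of three proofs.

1. Goubault-Larrecq [1] shows that the topology of $W$ is induced by a map into $\mathcal S(X^*)\times\mathcal H(X)$, where $\mathcal S$ is sobrification and $\mathcal H$ is the Hoare powerspace. He then uses the Noetherianity of $\mathcal H(X)$ and of $X^*$. The latter is the topological Higman lemma [2, Theorem 9.7.33], proved by a topological minimal bad sequence argument.
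2. Goubault-Larrecq, Halfon and Lopez [3] prove a generalization to transfinite words. They characterize inclusion between certain subbasic closed sets, obtain canonical forms, prove that inclusion is well-founded, and compute intersections.
3. Lopez [4] shortens the transfinite proof using his fixed point theorem for "topology expanders". That theorem again rests on a topological minimal bad sequence argument.

### What is new

The theorems below are known, and the contribution is the proof in Section 2. We call *blocks* the sets of words specified by a closed alphabet and a length bound. A subbasic closed set either contains a given block or meets it inside a concatenation of strictly smaller blocks. It follows at once that there is no minimal non-Noetherian block.

Finite and infinite words are thus handled by the same induction. We never have to compare two concatenations of blocks or put one in normal form. The only facts assumed in Section 2 are that subspaces, finite unions and continuous images of Noetherian spaces are Noetherian.

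Sections 3 and 4 treat the other two theorems of [1] and the Noetherianity theorem of [3]. Neither section is needed for Theorem 1.

Cutting a word that avoids a pattern into words over smaller alphabets is a classical approach to Higman's lemma; see de Jongh and Parikh [5] and Murthy and Russell [6]. Related inductions for Noetherian spaces appear in [7], for finite trees, and in [8], which computes ordinal invariants of $X^*$ taking its Noetherianity as known. Lemma 2 is standard, and the continuity statement in Lemma 3 is also in [1]. Both are proved here.

## 2. Proof of Theorem 1

Given a subbase of a space, we call the complements of its members the *subbasic closed sets*.

**Lemma 1.** *Let $B$ be a subset of a space with a given subbase. Suppose that $B\cap S$ is Noetherian for every subbasic closed set $S$ that does not contain $B$. Then $B$ is Noetherian.*

*Proof.* Let $K$ be a proper, relatively closed subset of $B$, and pick $b\in B\setminus K$. Some basic neighbourhood of $b$ misses $K$. So $K$ is covered by finitely many subbasic closed sets $S_i$ that omit $b$, and $K\subseteq\bigcup_i(B\cap S_i)$ is Noetherian. An infinite strictly descending chain of closed subsets of $B$ would lie, from its second term on, in such a $K$. ∎

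**Lemma 2.** *If $Y$ and $Z$ are Noetherian, so is $Y\times Z$.*

*Proof.* Otherwise choose closed sets $F\subseteq Y$ and $G\subseteq Z$ with $F\times G$ not Noetherian, taking first $F$ and then $G$ minimal. The subbasic closed sets are $F'\times Z$ and $Y\times G'$, with $F'$ and $G'$ closed. Intersecting $F\times G$ with one that does not contain it shrinks $F$ or $G$, and so gives a Noetherian set. This contradicts Lemma 1. ∎

Make $W$ a monoid under concatenation, with the empty word $\varepsilon$ as unit, by setting $uv=u$ when $u$ is infinite. In a factorization, we always take the factors after an infinite one to be empty. Write $AB=\{uv:u\in A,\ v\in B\}$.

**Lemma 3.** *Concatenation $X^*\times W\to W$ is continuous. If $A,B\subseteq W$ are Noetherian, so is $AB$.*

*Proof.* Let $u$ be finite. Then $uv\in\langle U_1,\dots,U_n\rangle$ if and only if $u\in\langle U_1,\dots,U_j\rangle$ and $v\in\langle U_{j+1},\dots,U_n\rangle$ for some $0\le j\le n$. Also, $uv\in\langle\infty U\rangle$ if and only if $v\in\langle\infty U\rangle$. This proves continuity. Hence $(A\cap X^*)B$ is Noetherian by Lemma 2, and $AB\subseteq A\cup(A\cap X^*)B$. ∎

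Let $F^{<\alpha}$ be the set of words of length less than $\alpha$ with all letters in $F$. A *block* is a set $F^{<\alpha}$ with $F$ closed in $X$ and $\alpha\in\{2,\omega,\omega+1\}$. We write these three kinds of block as $F^?$, $F^*$ and $F^{\le\omega}$. Every block contains $\varepsilon$ and all factors of its members.

Every subbasic closed set of $W$ is a concatenation of blocks. Indeed, with $F=X\setminus U$ and $F_i=X\setminus U_i$,

$$
\begin{aligned}
W\setminus\langle\infty U\rangle&=X^*F^{\le\omega},\\
W\setminus\langle U_1,\dots,U_n\rangle&=F_1^{\le\omega}\,X^?\,F_2^{\le\omega}\cdots X^?\,F_n^{\le\omega}.
\end{aligned}
\tag{1}
$$

The first identity is immediate. For $\subseteq$ in the second, cut the word at its first letter in $U_1$, then at the next letter in $U_2$, and so on. The search fails at some $U_i$, and we take the factors after $F_i^{\le\omega}$ to be empty. For $\supseteq$, suppose that a word of the right-hand side has a subsequence $a_1\cdots a_n$ with $a_i\in U_i$. By induction on $i$, the letter $a_i$ occurs after the factor taken from $F_i^{\le\omega}$. This is impossible for $i=n$.

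**Proof of Theorem 1.** Let $X$ be Noetherian. We show that every block is Noetherian. This covers $W$, and hence its subspace $X^\omega$.

Suppose not, and choose a non-Noetherian block $B=F^{<\alpha}$, taking first $F$ and then $\alpha$ minimal. Let $S$ be a subbasic closed set that does not contain $B$. By (1), $S=B_1\cdots B_m$ for some blocks $B_i=G_i^{<\beta_i}$.

Since all blocks contain $\varepsilon$, each $B_i$ is contained in $S$, and so does not contain $B$. Thus

$$B\cap B_i=(F\cap G_i)^{<\min(\alpha,\beta_i)}$$

is a block with a smaller alphabet, or with the same alphabet and a smaller length bound. It is Noetherian by minimality. Since $B$ contains all factors of its members,

$$B\cap S\subseteq(B\cap B_1)\cdots(B\cap B_m).$$

So $B\cap S$ is Noetherian by Lemma 3. Lemma 1 now shows that $B$ is Noetherian, a contradiction.

Conversely, suppose that $X$ has an infinite chain of open sets $U_0\subsetneq U_1\subsetneq\cdots$. The constant words $xxx\cdots$ show that the sets $\langle U_n\rangle\cap X^\omega$ increase strictly. So neither $X^\omega$ nor $W$ is Noetherian. ∎

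The case of the block $X^*$ is the topological Higman lemma.

## 3. Irreducible closed sets and their representation

In this section $X$ is Noetherian. A set is *irreducible* if it is nonempty and any finitely many open sets that each meet it have a common point in it. It suffices to test subbasic open sets. We use three elementary facts:

- In a Noetherian space, every closed set is a finite union of irreducible closed sets.
- Finite products and continuous images of irreducible spaces are irreducible.
- If $O$ is open, then $K\mapsto K\cap O$ is an order isomorphism from the irreducible closed sets meeting $O$ onto the irreducible closed subsets of $O$.

An *atom* is a set $C^?$ with $C$ irreducible closed, or a set $F^*$ with $F$ closed. Its *alphabet* is $C$ or $F$, respectively. A *word product* is a concatenation of finitely many atoms, the empty concatenation being $\{\varepsilon\}$. An *$\omega$-product* is a set $PF^{\le\omega}$, with $P$ a word product and $F$ closed.

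An *S-representation* of a Noetherian space is a recursively enumerable set of codes, mapped onto its irreducible closed sets, with three properties. Inclusion is decidable on codes. The whole space is given as a finite union of coded sets. The intersection of two coded sets can be computed as a finite union of coded sets.

**Theorem 2** ([1]).

*(a) The irreducible closed subsets of $X^{\le\omega}$ are exactly the $\omega$-products. Those of $X^\omega$ are exactly the sets $PF^\omega$, with $P$ a word product and $F$ closed and nonempty.*

*(b) An S-representation of $X$ yields S-representations of $X^{\le\omega}$ and $X^\omega$, with these expressions as codes.*

*Proof.* **Step 1: $\omega$-products are closed.** Let $w\notin\Pi=PF^{\le\omega}$. If $w\in\langle\infty(X\setminus F)\rangle$, this neighbourhood misses $\Pi$. Otherwise $w=a_1\cdots a_nv$ with $v\in F^{\le\omega}$, and necessarily $a_1\cdots a_n\notin PF^*$.

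Let $U_i$ be the complement of the union of those alphabets in the expression $PF^*$ that omit $a_i$. Then $w\in\langle U_1,\dots,U_n\rangle$. If this neighbourhood met $\Pi$, taking a subsequence would give a word $b_1\cdots b_n\in PF^*$ with $b_i\in U_i$. Every alphabet of $PF^*$ that contains $b_i$ also contains $a_i$. So $a_1\cdots a_n\in PF^*$, a contradiction.

**Step 2: $\omega$-products are irreducible.** Suppose that finitely many subbasic open sets each meet $F^{\le\omega}$. Then every open subset of $X$ named in them meets $F$. Choose $u\in F^*$ containing a letter from each of these subsets. The word $uuu\cdots$ lies in all the given sets, so $F^{\le\omega}$ is irreducible.

For $F^*$, which meets no $\langle\infty U\rangle$, use a large finite power of $u$ instead. The subbasic open sets meeting an atom $C^?$ are the sets $\langle U\rangle$ with $U\cap C\neq\emptyset$, so $C^?$ is irreducible because $C$ is. The claim follows by continuity of concatenation.

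**Step 3: intersections.** Let $P,Q$ be word products. We have $\{\varepsilon\}\cap Q=\{\varepsilon\}$, and the following identities, known from [9]:

$$
\begin{aligned}
C^?P\cap D^?Q&=(C\cap D)^?(P\cap Q)\ \cup\ (P\cap D^?Q)\ \cup\ (C^?P\cap Q),\\
C^?P\cap G^*Q&=(C\cap G)^?(P\cap G^*Q)\ \cup\ (C^?P\cap Q),\\
F^*P\cap G^*Q&=(F\cap G)^*\big((P\cap G^*Q)\cup(F^*P\cap Q)\big).
\end{aligned}
$$

The inclusions $\supseteq$ are immediate. For $\subseteq$, compare the first factors in the two factorizations of a word. In the first two identities, either one of these factors is empty or they share their first letter. In the third, remove the shorter factor.

If $E$ is the union of the irreducible closed sets $C_1,\dots,C_k$, then

$$E^?=\{\varepsilon\}\cup C_1^?\cup\dots\cup C_k^?.\tag{2}$$

By recursion on the total number of atoms, these identities express the intersection of two word products as a finite union of word products. The corresponding statement for $\omega$-products follows from

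$$PF^{\le\omega}\cap QG^{\le\omega}=(PF^*\cap QG^*)(F\cap G)^{\le\omega}.$$

Here $\supseteq$ is immediate. For $\subseteq$, cut the word after the longer of its two given prefixes in $P$ and $Q$.

**Step 4: proof of (a).** Let $\mathcal L$ be the family of finite unions of $\omega$-products. It contains $W$ and is closed under finite unions and intersections. It contains every concatenation of blocks, by (2) and the identities

$$\{\varepsilon\}=\emptyset^{\le\omega},\qquad F^{\le\omega}L=F^{\le\omega}\cup F^*L\quad\text{when }\varepsilon\in L.$$

By (1), every closed set is therefore an intersection of members of $\mathcal L$. These members are closed, so by Theorem 1 finitely many suffice. Thus every closed set belongs to $\mathcal L$, and an irreducible one is a single $\omega$-product. With Steps 1 and 2, this proves (a) for $W$. For $X^\omega$, take the nonempty traces on the open set $X^\omega=\langle\infty X\rangle$.

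**Step 5: proof of (b).** Code closed subsets of $X$ by finite sets of codes. Their intersections are computable. Their inclusions are decidable, since an irreducible set lies in a finite union of closed sets only if it lies in one of them. The space $W$ is itself an $\omega$-product, and Step 3 computes intersections. It remains to decide inclusion.

We have

$$PF^{\le\omega}\subseteq QG^{\le\omega}\iff F\subseteq G\ \text{ and }\ P\subseteq QG^*.$$

Sufficiency is clear. For necessity, consider constant infinite words and finite words, respectively.

Write $P=A_1\cdots A_n$, omitting any atoms $\emptyset^*$, and $QG^*=B_1\cdots B_m$, with $m\ge1$. We claim that $P\subseteq QG^*$ if and only if there is a nondecreasing map $f:\{1,\dots,n\}\to\{1,\dots,m\}$ such that:

- the alphabet of $A_i$ is contained in that of $B_{f(i)}$, for every $i$;
- if $B_j$ has the form $D^?$, then at most one $i$ has $f(i)=j$, and that $A_i$ has the form $C^?$.

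This condition is decidable and clearly sufficient. For necessity, choose in each irreducible closed set $C$ a point $x_C$ lying outside all those alphabets of the $B_j$ that do not contain $C$. Irreducibility makes this possible.

If $A_i=C^?$, put $t_i=x_C$. If $A_i=(C_1\cup\dots\cup C_k)^*$ with each $C_l$ irreducible closed, let $t_i$ consist of $m$ copies of $(x_{C_1}\cdots x_{C_k})^2$. The word $t_1\cdots t_n$ lies in $P$, so $m-1$ cuts divide it into pieces belonging to $B_1,\dots,B_m$. In each $t_i$, the single letter, or one of the $m$ copies, lies within one piece. Taking $f(i)$ to be the index of that piece gives the required map.

For $X^\omega$, discard the codes $PF^{\le\omega}$ with $F=\emptyset$. Taking traces preserves intersections, and it preserves and reflects inclusion among the remaining sets. ∎

## 4. Words of any ordinal length

For an ordinal $\alpha$, the *regular subword topology* of [3] on $X^{<\alpha}$ has as subbasic closed sets the traces of the sets $F_1^{<\beta_1}\cdots F_n^{<\beta_n}$. Here the $F_i$ are closed, the $\beta_i$ are ordinals, and concatenation is the ordinary concatenation of transfinite words.

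**Theorem 3** ([3]). *If $X$ is Noetherian, then $X^{<\alpha}$ is Noetherian in the regular subword topology, for every ordinal $\alpha$.*

*Proof.* Since Noetherianity passes to subspaces, we may assume that $\alpha$ is an infinite cardinal. Then $X^{<\alpha}$ is a monoid. Now call *blocks* all sets $F^{<\beta}$ with $F$ closed and $1\le\beta\le\alpha$. The nonempty subbasic closed sets are the concatenations of blocks. The minimal-block argument for Theorem 1 therefore applies unchanged, provided that concatenation preserves Noetherianity. By Lemma 2, it suffices to show that concatenation is continuous.

Fix $\beta\ge1$. For $\gamma<\beta$, let $r(\gamma)$ be the order type of $[\gamma,\beta)$. Then $\gamma+\delta<\beta$ if and only if $\delta<r(\gamma)$. The function $r$ is nonincreasing, so it takes only finitely many values $\delta_j$. Each set $\{\gamma<\beta:r(\gamma)\ge\delta_j\}$ is an initial segment $[0,\gamma_j)$. Hence

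$$\{(u,v):uv\in F^{<\beta}\}=\bigcup_j F^{<\gamma_j}\times F^{<\delta_j}.$$

So the preimage of any block $B_i$ under concatenation is a finite union $\bigcup_j B'_{ij}\times B''_{ij}$, where the $B'_{ij}$ and $B''_{ij}$ are blocks. By locating the factor in which the boundary between $u$ and $v$ falls, we find that the preimage of $B_1\cdots B_n$ is

$$\bigcup_{i,j}\,(B_1\cdots B_{i-1}B'_{ij})\times(B''_{ij}B_{i+1}\cdots B_n).$$

This is a finite union of closed sets, so concatenation is continuous. ∎
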